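\documentclass{easychair}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{booktabs}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\newtheorem{remarkb}{Remark}
\newtheorem{datastructure}{Data Structure}

\newcommand{\lift}{\mathit{lift}}
\newcommand{\best}{\mathit{best}}
\newcommand{\CP}{\mathit{CPre}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\opRead}{\mathit{read}}
\newcommand{\opRaise}{\mathit{raise}}
\newcommand{\opCompare}{\mathit{compare}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Ev}{\mathcal{E}}
\newcommand{\Od}{\mathcal{O}}
\newcommand{\head}[1]{\smallskip\noindent\emph{#1}}

\title{Unit-Step Set-Based Symbolic Algorithms for~Parity~Games}
\author{Claude}
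\date{Autonomous unpublished manuscript}
\institute{}
\authorrunning{}
\titlerunning{Unit-Step Set-Based Symbolic Algorithms for Parity Games}

\begin{document}
\maketitle

\begin{abstract}
A set-based symbolic algorithm solves a parity game using only Boolean
operations and predecessor operations on sets of vertices. For games with $n$
vertices and $d$ priorities, Chatterjee, Dvo\v{r}\'ak, Henzinger and Svozil
proved two results: (a)~every progress measure with a set $\W$ of ranks can be
computed with $O(n\cdot|\W|)$ predecessor operations and $O(n)$ stored sets;
and (b)~for the ordered progress measure, where $|\W|$ is quasi-polynomial,
$O(d\cdot\log n)$ stored sets are enough. We give a simpler proof of both,
including their bounds on the number of Boolean operations.
(1)~We show that one short loop, which raises ranks by a single unit at a time,
computes every progress measure. It needs no worklist, and its correctness rests
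on one invariant. (2)~We show that the same loop runs on ranks written in
binary. It then stores $O(\log|\W|)$ sets for every progress measure, and
$O(\log d\cdot\log n)$ sets for the ordered one.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper gives a short proof that parity games can be solved with
quasi-polynomially many symbolic operations in small symbolic space.

\head{Parity games.}
In a parity game two players move a token through a graph with $n$ vertices,
each of which carries one of $d$ priorities. The parity of the largest recurring
priority determines the winner. These games capture model checking for the modal
$\mu$-calculus~\cite{EJ91} and are a standard tool in reactive synthesis. One way
to solve them is to compute a \emph{progress measure}, a least fixed point that
assigns to each vertex a rank from a finite total order~$\W$~\cite{Jur00}.

\head{Symbolic algorithms and their resources.}
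Game graphs that arise in verification are often too large to list, while sets
of their vertices have compact descriptions. A \emph{set-based symbolic
algorithm} therefore handles only whole sets. It is charged separately for
one-step (predecessor) operations, for basic set operations, and for the number
of sets it stores, called its symbolic space.

\head{Previous results.}
Two lines of work are relevant here.
\begin{compactitem}
\item \emph{Explicit algorithms.} The quasi-polynomial algorithm of Calude et
al.~\cite{CJKLS17} led to two progress measures with $|\W|=n^{O(\log d)}$: the
succinct progress measure~\cite{JL17} and the ordered progress measure
(OPM)~\cite{FJSSW17}.
\item \emph{Set-based symbolic algorithms.} Following
\cite{EL86,BCJLM97,CDHL17}, Chatterjee, Dvo\v{r}\'ak, Henzinger and
Svozil~\cite{CDHS18} obtained the first quasi-polynomial bounds, shown in
Table~\ref{tab:bounds}. Their black-box algorithm manages ``active'' ranks with a
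search tree and a linked list, and is verified by four lemmas about a three-part
invariant. To reach $O(d\log n)$ sets they add an encoding specific to the OPM, a
second algorithm, and a proof that it simulates the first.
Jurdzi\'nski, Morvan and Thejaswini~\cite{JMT22} later reached $O(\log d)$ sets
with a recursive algorithm that generalizes those of~\cite{LPSW22}. That space
bound is smaller than ours. However, their bound on the recursion is the product
of the sizes of two universal trees, whereas $|\W|$ corresponds to one, so it
does not give the operation counts of~\cite{CDHS18}.
\end{compactitem}

\begin{table}[t]
\centering\small
\renewcommand{\arraystretch}{1.25}
\caption{Symbolic Progress Measure Algorithms. All use $O(n|\W|)$ one-step
operations.}\label{tab:bounds}
\begin{tabular}{@{}llcc@{}}
\toprule
reference & measure & basic set operations & symbolic space\\
\midrule
\cite[Thms.~1, 2]{CDHS18} & any & $O(dn|\W|)$ & $O(n)$\\
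\cite[Thm.~3]{CDHS18} & OPM & $O(dn|\W|\cdot d\log n)$ & $O(d\log n)$\\
\midrule
Thm.~\ref{thm:linear} & any & $O(dn|\W|)$ & $O(n)$\\
Thm.~\ref{thm:binary} & any & $O(dn|\W|\cdot\log|\W|)$ & $O(\log|\W|)$\\
Thm.~\ref{thm:main} & OPM & $O(dn|\W|\cdot\log d\log n)$ & $O(\log d\log n)$\\
\bottomrule
\end{tabular}
\end{table}

\head{Our contributions.}
We derive all three theorems of~\cite{CDHS18} from a single algorithm.
\begin{compactitem}
\item First, we remove the management of active ranks. The algorithm keeps the
current ranks $f$ and their lifted values $g$. Among the vertices with $f<g$, it
raises those of lowest rank \emph{by one}. A single controllable predecessor
operation then brings $g$ up to date (Lemma~\ref{lem:inv}).
\item Second, we remove the special encoding and the simulation. The algorithm
stores just two integer-valued functions, and we write them in binary
(Proposition~\ref{prop:binary}). This works for every progress measure, and for
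the OPM it replaces a factor $d$ by $\log d$ in two of the bounds.
\end{compactitem}
The proof of the main result, Theorem~\ref{thm:main}, consists of
Section~\ref{ss:correct} and Proposition~\ref{prop:binary}. As in~\cite{CDHS18},
the explicit progress measure is an input, taken from~\cite{FJSSW17}.
Appendix~\ref{app:measure} proves a known alternative from first principles, so
that the quasi-polynomial bound can be checked assuming only memoryless
determinacy.

\head{Other related works.}
Several ingredients are borrowed. Working with the sets of vertices of rank at
least $r$, through identity~\eqref{eq:best} below, is the approach
of~\cite{CDHL17,CDHS18}. A second copy of the ranks is used to detect pending
work in~\cite[Remark~4]{CDHS18}, with a scan of $\W$ in every iteration.
Section~5 of that paper notes that $\log|\W|$ sets can encode the ranks, and
names the recovery of the sets just mentioned as the obstacle. The binary
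routines with which we recover them are standard for bit-sliced database
indexes~\cite{OQ97,CI98}. What we add is the unit-step rule with its invariant,
and the observation that these routines suffice to run it.

In the related query model for nested fixed points, Arnold, Niwi\'nski and
Parys~\cite{ANP21} give a quasi-polynomial worklist algorithm, and Jha and
Chalasani~\cite{JC26} show that polynomially many queries suffice. That model
counts only queries and allows arbitrary sets, such as single vertices, to be
queried. Our model provides no way to name a vertex.

\section{Preliminaries}

Our notation is close to that of~\cite{CDHS18}. Logarithms are to base two.

\subsection{Basic Definitions}

A \emph{parity game} consists of a directed graph $(V,E)$ with $n$ vertices, a
partition of $V$ into the vertices $V_\Ev$ of player $\Ev$ and $V_\Od$ of player
$\Od$, and a priority function $\alpha\colon V\to C=\{0,\dots,d-1\}$. Each vertex
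$v$ has a non-empty set $\Out(v)$ of successors. We put $V_c=\alpha^{-1}(c)$, and
assume $n,d\ge2$ to exclude trivial games.

A \emph{play} is an infinite path in which the owner of each vertex chooses the
next one. It is won by $\Ev$ if the largest priority seen infinitely often is
even, and by $\Od$ otherwise. The \emph{winning set} $W_z$ of player $z$ consists
of the vertices from which $z$ can force a win. The opponent of $z$ is $\bar z$.

\subsection{Symbolic Model of Computation}

An algorithm may do ordinary computation, but it sees the game only through the
input sets $V_\Ev,V_\Od,V_0,\dots,V_{d-1}$ and two kinds of operations:
\begin{compactenum}
\item the \emph{basic set operations} $\cup$, $\cap$, $\setminus$, $\subseteq$
and $=$;
\item the \emph{one-step operation}
$\Pre(S)=\{v\mid \Out(v)\cap S\neq\emptyset\}$.
\end{compactenum}
Two one-step operations and $O(1)$ basic set operations yield the
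\emph{controllable predecessor}
\[
\CP_z(S)=\bigl(V_z\cap\Pre(S)\bigr)\cup
\bigl(V_{\bar z}\setminus\Pre(V\setminus S)\bigr).
\]
The \emph{symbolic space} is the largest number of sets stored at one time. We
do not count the input sets. Counting them adds $d+2$, which is within the bound
$O(d\log n)$ of~\cite{CDHS18}.

\subsection{Progress Measures}

Fix a player $z$, a finite total order $\W$ of at least two \emph{ranks}, and a
function $\lift\colon\W\times C\to\W$ that is monotone in its first argument. We
identify each rank with its position, so that $\W=\{0,1,\dots,\top\}$ with
$\top=|\W|-1$. Neither this numbering nor the evaluation of $\lift$ involves a
symbolic operation.

A \emph{ranking function} is a map $f\colon V\to\W$. Ranking functions are
compared pointwise. Define
\[
\best_f(v)=\begin{cases}
\max_{w\in\Out(v)}f(w)&\text{if }v\in V_z,\\
\min_{w\in\Out(v)}f(w)&\text{if }v\in V_{\bar z},
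\end{cases}
\qquad
L(f)(v)=\lift\bigl(\best_f(v),\alpha(v)\bigr).
\]
The operator $L$ is monotone, and the \emph{progress measure} $\rho$ is its least
fixed point. In the language of~\cite{CDHS18}, this is the least simultaneous
fixed point of the operators $\mathit{Lift}(\cdot,v)$, each of which applies $L$
at one vertex.

The \emph{threshold sets} of $f$ are $[f\ge r]=\{v\mid f(v)\ge r\}$ for
$r\in\W$. A maximum is at least $r$ when some term is, and a minimum when all
terms are. Hence
\begin{equation}\label{eq:best}
[\best_f\ge r]=\CP_z\bigl([f\ge r]\bigr).
\end{equation}

\section{Unit-Step Black Box Progress Measure Algorithm}\label{sec:alg}

\head{Key Idea.}
Replacing $f$ by $L(f)$ may change many threshold sets, and to
use~\eqref{eq:best} we would have to apply $\CP_z$ to each. Instead, we keep
$g=L(f)$ as a target and copy only one threshold set from $g$ to $f$, namely the
lowest one on which they differ. This choice keeps the threshold sets nested. The
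unfinished work needs no separate record, as it is the difference between $f$
and $g$.

\head{Algorithm Description.}
Algorithm~\ref{alg:unit} alternates between updating $g$ and moving $f$ one step
towards it. We call an iteration of its while-loop a \emph{round}. The two
functions are accessed only as follows.

\begin{datastructure}\label{ds}
Ranking functions $f$ and $g$ are stored with three operations, where
$h\in\{f,g\}$:
\begin{compactitem}
\item $\opRead(h,t)$ returns $[h\ge t]$.
\item $\opRaise(h,X,t)$ sets $h(v)\gets\max\{h(v),t\}$ for all $v\in X$.
\item $\opCompare()$ requires $f\le g$. It reports that $f=g$ or returns the
least $s$ with $[f\ge s]\neq[g\ge s]$.
\end{compactitem}
\end{datastructure}

\begin{algorithm}[ht]
\caption{Unit-Step Symbolic Progress Measure}\label{alg:unit}
$f\gets0$; $g\gets0$; $r\gets0$\;
\While{true}{
  $P\gets\CP_z([f\ge r])$\label{l:pre}\;
  \For{$c\in C$}{
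    $\opRaise(g,\;P\cap V_c,\;\lift(r,c))$\label{l:g}\;
  }
  \If{$f=g$\label{l:test}}{\Return $f$\;}
  $r\gets$ the least $s$ with $[f\ge s]\neq[g\ge s]$\label{l:pick}\;
  $\opRaise(f,\;[g\ge r],\;r)$\label{l:f}\;
}
\end{algorithm}

\subsection{Correctness}\label{ss:correct}

\begin{proposition}[Correctness]\label{prop:correct}
Algorithm~\ref{alg:unit} returns $\rho$ after at most $n|\W|$ rounds.
\end{proposition}

The proposition follows from one invariant.

\begin{lemma}[Invariant]\label{lem:inv}
Whenever the test at Line~\ref{l:test} is reached, $f\le g=L(f)$.
\end{lemma}
\begin{proof}
In the first round $f=0$ and $P=V$, so $g(v)=\lift(0,\alpha(v))=L(f)(v)$ for all
$v$.

Suppose that $f\le g=L(f)$ and $f\ne g$ at some test. Let $r$ be the rank chosen
at Line~\ref{l:pick}, and let $f'$, $g'$ and $P$ be the values at the next test.
We have $r\ge1$, and by minimality of $r$,
\[
[g\ge r]\subseteq[g\ge r-1]=[f\ge r-1].
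\]
So every vertex changed by Line~\ref{l:f} moves from rank $r-1$ to rank $r$. Thus
$f\le f'\le g$, and $f$ and $f'$ have the same threshold sets except at $r$.
By~\eqref{eq:best}, $\best_f$ and $\best_{f'}$ also have the same threshold sets
except possibly at $r$, where $[\best_f\ge r]\subseteq[\best_{f'}\ge r]=P$.
In other words,
\[
\best_{f'}(v)=\begin{cases}
\max\{\best_f(v),r\}&\text{if }v\in P,\\
\best_f(v)&\text{otherwise.}
\end{cases}
\]
A monotone map on a total order commutes with $\max$. Applying
$\lift(\cdot,\alpha(v))$ therefore gives
$L(f')(v)=\max\{g(v),\lift(r,\alpha(v))\}$ for $v\in P$, and $L(f')(v)=g(v)$
otherwise. These are the values produced by Line~\ref{l:g}. Hence
$f'\le g\le g'=L(f')$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:correct}]
By Lemma~\ref{lem:inv}, the chosen rank satisfies $[f\ge r]\subsetneq[g\ge r]$.
So every round but the last increases $\sum_v f(v)$, which is at most
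$n(|\W|-1)$. This bounds the number of rounds. The returned function satisfies
$f=g=L(f)$. Finally, let $\varphi$ be any ranking function with
$L(\varphi)\le\varphi$. Initially $f\le\varphi$, and each step from $f$ to $f'$
preserves this, since $f'\le g=L(f)\le L(\varphi)\le\varphi$. In particular, the
returned fixed point is the least one.
\end{proof}

\subsection{Symbolic Resources}\label{ss:resources}

A round uses one $\CP_z$ operation, $d$ intersections, and $O(d)$ calls to Data
Structure~\ref{ds}. Neither of our two implementations of these calls uses
$\Pre$, so there are $O(n|\W|)$ one-step operations in total. The first
implementation stores the threshold sets without repetitions. It is not needed
for Theorems~\ref{thm:binary} and~\ref{thm:main}.

\begin{proposition}\label{prop:linear}
Data Structure~\ref{ds} can be implemented with $O(n)$ sets so that all calls
made by Algorithm~\ref{alg:unit} together use $O(dn|\W|)$ basic set operations.
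\end{proposition}
\begin{proof}
Consider the table whose row $s\in\W$ is the pair $([f\ge s],[g\ge s])$. For each
maximal interval of equal rows, store its endpoints, one copy of the pair, and a
bit telling whether the two sets differ. Then $\opRead$ and $\opCompare$ are
look-ups. Overwriting one entry takes $O(1)$ basic set operations: split its row
off from its interval, recompute the bit, and merge the row with its neighbors
where they are equal to it.

For $\opRaise(h,X,t)$, go through the rows $t,t-1,\dots$ and add $X$ to the entry
of $h$, stopping at the first entry that already contains $X$. Such an entry
exists since $[h\ge0]=V$, and all entries in lower rows contain $X$ as well. A
call costs $O(1)$, plus $O(1)$ for each entry it enlarges. There are $O(dn|\W|)$
calls, and each of the $2|\W|$ entries is enlarged at most $n$ times.

A nested sequence of subsets of $V$ changes value at most $n$ times. Each column
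is one nested sequence, or two in the middle of a $\opRaise$. So there are always
$O(n)$ intervals.
\end{proof}

Propositions~\ref{prop:correct} and~\ref{prop:linear} give the black-box theorem
\cite[Theorem~1]{CDHS18}.

\begin{theorem}\label{thm:linear}
For every finite total order $\W$ and monotone function $\lift$, the progress
measure of a parity game can be computed with $O(n|\W|)$ one-step operations,
$O(dn|\W|)$ basic set operations, and $O(n)$ symbolic space.
\end{theorem}

\section{Reducing the Number of Sets for Every Measure}\label{sec:binary}

\head{Key Idea.}
We keep the algorithm and change only the storage. Let
$\ell=\lceil\log|\W|\rceil$. A ranking function $h$ is stored as sets
$B^h_0,\dots,B^h_{\ell-1}$, where $B^h_j$ contains the vertices $v$ for which bit
$j$ of $h(v)$ is~$1$. Bit $0$ is the least significant, and $t_j$ denotes bit $j$
of a rank $t$. Initially all these sets are empty.

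\begin{proposition}\label{prop:binary}
Data Structure~\ref{ds} can be implemented with $2\ell+O(1)$ sets and $O(\ell)$
basic set operations per call.
\end{proposition}
\begin{proof}
For $\opRead(h,t)$, start with $Y=V$. For $j=0,\dots,\ell-1$, replace $Y$ by
$Y\cap B^h_j$ if $t_j=1$, and by $Y\cup B^h_j$ if $t_j=0$. The leading bit decides
a comparison unless it is tied, so by induction, after $j$ steps
\[
Y=\{v\mid (h(v)\bmod 2^j)\ge(t\bmod 2^j)\}.
\]
At the end $Y=[h\ge t]$.

For $\opRaise(h,X,t)$, the vertices whose rank changes to $t$ form the set
$X'=X\setminus[h\ge t]$. For each $j$, add $X'$ to $B^h_j$ if $t_j=1$, and remove
it from $B^h_j$ otherwise.

For $\opCompare()$, compute $D=\bigcup_j(B^f_j\mathbin{\triangle}B^g_j)$, where
$\triangle$ is the symmetric difference. This is the set on which $f$ and $g$
differ. If it is empty, report $f=g$. Otherwise, a vertex $v\in D$ distinguishes
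$[f\ge s]$ from $[g\ge s]$ exactly when $f(v)<s\le g(v)$, so the answer is
$1+\min_{v\in D}f(v)$. Find the bits of this minimum for $j=\ell-1,\dots,0$. If
$D\subseteq B^f_j$, then bit $j$ is $1$. Otherwise it is $0$, and we continue with
$D\setminus B^f_j$ in place of $D$.

Each routine uses $O(1)$ auxiliary sets and $O(1)$ basic set operations per bit.
\end{proof}

There are at most $n|\W|$ rounds with $O(d)$ calls each, so we obtain the
following.

\begin{theorem}\label{thm:binary}
For every finite total order $\W$ and monotone function $\lift$, the progress
measure of a parity game can be computed with $O(n|\W|)$ one-step operations,
$O(dn|\W|\log|\W|)$ basic set operations, and $2\log|\W|+O(1)$ symbolic space.
\end{theorem}

\begin{remarkb}[Non-symbolic space]
The saving does not come from moving information into ordinary memory. Apart
from the work space for evaluating $\lift$ on numbered ranks, this implementation
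holds $O(1)$ ranks and loop counters, that is, $O(\log|\W|+\log d)$ bits.
In~\cite[Remark~4]{CDHS18}, small non-symbolic space comes with a bound on the
basic set operations that is quadratic in $|\W|$.
\end{remarkb}

\section{Applying the Ordered Progress Measure}\label{sec:opm}

It remains to choose $\W$ and $\lift$. The main theorem of~\cite{CDHS18} is
stated in terms of the explicit measure of Fearnley et al., whose function
$\lift$ is their ``antagonistic update''. We use only the following properties,
which~\cite{CDHS18} imports as well.

\begin{fact}[\cite{FJSSW17}]\label{fact:opm}
The ranks of the OPM are $\top$ and tuples of a fixed length $k=O(\log n)$ over
$C\cup\{\_\}$. They are totally ordered, $\lift$ is monotone in its first
argument, and for $z=\Ev$ we have $\rho(v)=\top$ if and only if $v\in W_\Ev$. If
$d\le\log n$, then $|\W|$ is polynomial in $n$.
\end{fact}

The winning sets are thus $[\rho\ge\top]$ and its complement, which cost one more
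$\opRead$ and one set difference. With this, Theorem~\ref{thm:linear} gives
\cite[Theorem~2]{CDHS18}. Moreover $|\W|\le(d+1)^k+1$, so
$\log|\W|=O(\log d\cdot\log n)$, and Theorem~\ref{thm:binary} gives the main
result.

\begin{theorem}\label{thm:main}
Let $\W$ be the set of ranks of the OPM. A set-based symbolic algorithm finds the
winning sets of a parity game using $O(n|\W|)$ one-step operations,
$O(d\log d\cdot n|\W|\log n)$ basic set operations, and $O(\log d\cdot\log n)$
symbolic space. In particular, it uses $n^{O(\log d)}$ symbolic operations. If
$d\le\log n$, it uses polynomially many symbolic operations and $O(\log n)$
symbolic space.
\end{theorem}

As $\log d\le d$, this implies \cite[Theorem~3]{CDHS18}, whose three bounds are
$O(n|\W|)$, $O(d^2n|\W|\log n)$ and $O(d\log n)$.

\section{Conclusion}

When ranks rise by one unit at a time, the lifted values can be maintained
exactly with one controllable predecessor operation per round. The results
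of~\cite{CDHS18} then follow from two ways of storing a pair of integer-valued
functions. A natural next question is whether $O(n|\W|)$ one-step operations can
be combined with the $O(\log d)$ symbolic space of~\cite{JMT22}.

\appendix
\section{A Self-Contained Quasi-Polynomial Measure}\label{app:measure}

This appendix is an alternative to Fact~\ref{fact:opm} and is not used above. Its
ideas are known: we write a variant of the universal tree of Jurdzi\'nski and
Lazi\'c~\cite{JL17,Fij18} as a word, and argue as in the theory of universal
graphs~\cite{CFGO22}. We assume only memoryless determinacy~\cite{EJ91}: the sets
$W_\Ev$ and $W_\Od$ partition $V$, and each player has one strategy, depending
only on the current vertex, that wins from all of that player's winning set.

\head{Words and Positions.}
Let $u(k,q)$ be the empty word if $k=0$ or $q=0$, and otherwise let
\[
u(k,q)=u(k-1,q)\;\,a\;\,u(k,q-1)\;\,a\;\,u(k-1,q),\qquad\text{where }a=2q-2.
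\]
A word of length $M$ has \emph{positions} $0,\dots,M$, where position $s$ has $s$
letters to its left. For positions $s,r$ and a priority $c$, write $s\to_c r$ if
\begin{compactitem}
\item $c$ is even, $s>r$, and some letter between $s$ and $r$ is at least $c$; or
\item $c$ is odd, and either $s\ge r$ or all letters between $s$ and $r$ are less
than $c$.
\end{compactitem}

\begin{lemma}\label{lem:embed}
Consider a directed graph with fewer than $2^k$ vertices and edge labels in
$\{0,\dots,2q-1\}$, in which the largest label on every cycle is odd. There is a
map $\varphi$ from its vertices to the positions of $u(k,q)$ such that
$\varphi(v)\to_c\varphi(w)$ for every edge $(v,w)$ with label $c$.
\end{lemma}
\begin{proof}
We use induction on $k+q$. A graph without edges is trivial, which covers $k=0$
and $q=0$. Otherwise delete the edges with label $2q-1$. They impose no
condition, as all letters are smaller. Now no edge with label $a=2q-2$ lies on a
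cycle, so the labels inside each strongly connected component are less than
$2(q-1)$.

List the vertices component by component, so that edges between components lead
from right to left. Let $K$ be the component of a median vertex. Fewer than
$2^{k-1}$ vertices lie on either side of $K$. By induction, map the left part,
$K$, and the right part to the positions of the three factors $u(k-1,q)$,
$u(k,q-1)$ and $u(k-1,q)$, in this order. This satisfies the edges within each
part. An edge between parts has a label $c\le a$ and leads leftwards across a
letter $a$, so it is satisfied too.
\end{proof}

\head{The Measure.}
Take $z=\Ev$, $k=\lfloor\log n\rfloor+1$ and $q=\lceil d/2\rceil$. Let $\W$
consist of the positions of $u(k,q)$ and a new largest rank $\top$. Let
$\lift(r,c)$ be the least position $s$ with $s\to_c r$, and $\top$ if there is
none or if $r=\top$. The relation $s\to_c r$ is preserved when $s$ increases or
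$r$ decreases. Hence $\lift$ is monotone, and for positions $s,r$ we have
$s\ge\lift(r,c)$ if and only if $s\to_c r$.

\begin{proposition}
For this measure, $\rho(v)=\top$ if and only if $v\in W_\Ev$. Moreover,
$|\W|=n^{O(\log d)}$, and $|\W|=O(n^{2.5})$ if $d\le\log n$.
\end{proposition}
\begin{proof}
Fix a memoryless strategy of $\Od$ that wins on $W_\Od$. Keep the edges $(v,w)$
with $v\in W_\Od$ that it allows, and label each with $\alpha(v)$. These edges
stay in $W_\Od$, and the largest label on every cycle is odd. Take $\varphi$ from
Lemma~\ref{lem:embed} and extend it by $\top$ on $W_\Ev$. Each $v\in W_\Od$ has a
kept edge $(v,w)$ with $\best_\varphi(v)\le\varphi(w)$, so
$L(\varphi)(v)\le\lift(\varphi(w),\alpha(v))\le\varphi(v)$. Thus
$L(\varphi)\le\varphi$, and the proof of Proposition~\ref{prop:correct} shows
$\rho\le\varphi$. Hence $\rho<\top$ on $W_\Od$.

Conversely, start at a vertex with $\rho<\top$ and let $\Od$ always move to a
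successor of least rank. Every move $(v,w)$ satisfies
$\rho(v)\ge\lift(\rho(w),\alpha(v))$. So the rank stays below $\top$, and
$\rho(v)\to_{\alpha(v)}\rho(w)$. Suppose that the largest recurring priority $c$
is even, and count the letters $\ge c$ to the left of the current rank. After the
last priority above $c$, this count never increases, and it decreases at every
move from priority $c$. This is impossible, so $\Od$ wins.

The number $p(k,q)$ of positions satisfies $p(k,q)=2p(k-1,q)+p(k,q-1)$ and
$p(0,q)=p(k,0)=1$. Pascal's rule gives $p(k,q)\le2^k\binom{k+q}{k}$. Both size
bounds follow from $2^k\le2n$ and $\binom{k+q}{k}\le\min\{(q+1)^k,2^{k+q}\}$.
\end{proof}

By Theorem~\ref{thm:binary}, all statements of Theorem~\ref{thm:main} therefore
also hold with this measure in place of the OPM.

\end{document}
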